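\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\tL}{\tilde L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact stability diagram of a resonant p-wave Fermi gas in a one-dimensional box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a one-dimensional p-wave Fermi gas with scattering length $l$ and effective range $\xi$ is stable between hard walls, without expanding in $1/l$. For $N$ atoms in a box of length $L$, we prove from the asymptotic Bethe Ansatz equations that the large-$N$ energy is that of Lieb-Liniger bosons in a box of length $L+N\xi$. This holds at any fixed $N\xi/L$ and $NL/l$, on both sides of resonance, and gives the stability boundaries in terms of complete elliptic integrals. On the positive side, some range stabilizes the gas if and only if $l$ exceeds a threshold close to $1.67NL$, and too large a range always destabilizes it again. On the negative side, an unstable window survives at every $NL/l$ and narrows exponentially around $\xi=L^2/(2|l|)$. The previously known criteria are the tangents of these boundaries at resonance.
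\end{abstract}

\maketitle

{\it Introduction.} Identical fermions near a p-wave Feshbach resonance suffer fast inelastic collisions, and tight waveguides have been explored as a way to slow this loss \cite{Zhou,Chang}. A one-dimensional (1D) gas faces a second hazard. At zero range it is dual to Lieb-Liniger bosons \cite{Cheon}, and a positive scattering length $l$ corresponds to attractive bosons, whose compressibility is negative. Bethe Ansatz studies have therefore concentrated on $l<0$, either on a ring with a finite effective range $\xi$ \cite{Imambekov,Yin} or in a box with $\xi=0$ \cite{Hao07}.

Pan, Chen and Cui \cite{PCC} combined a finite range with hard walls. They found that the resonant gas has a positive compressibility when $\xi>2L/N$, for large atom number $N$ and box length $L$, and they computed the shift of this threshold to first order in $1/l$. They also estimated that the expansion fails for $|l|\lesssim NL$, and noted that the deeply bound cluster is unstable for every $\xi$. To our knowledge the crossover has not been solved. It is thus unknown how far the stable region extends, and whether a larger range always helps.

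In this work, we answer both questions by solving the same equations at large $N$, for arbitrary fixed values of
\begin{equation}
g=NL/l,\qquad \lambda=N\xi/L .
\end{equation}
For $g>0$ the stable region is a lobe that ends at $g_*\simeq0.597$, and it is bounded in $\lambda$ at every such $g$. For each $g<0$ there is a window of $\lambda$ in which the gas is unstable.

The solution rests on a mapping to bosons in a longer box. That a phase shift linear in momentum changes the system length is familiar from hard rods and related deformations \cite{Cardy,Jiang}. The difficulty is to control the nonlinear part of the phase shift for $l>0$, where the quasi-momenta are complex. Such roots have been studied for zero-range bosons, numerically in a box \cite{Hao06} and through a continuum description on a ring \cite{Flassig,Piroli}. Our proof makes no assumption about their distribution.

{\it Formalism.} Lengths are measured in units of $L$ and energies in units of $\hbar^2/(2m_aL^2)$, with $m_a$ the atomic mass. The Bethe Ansatz equations (BAEs) of Ref.~\cite{PCC} are
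\begin{align}
e^{2ik_j}&=\prod_{n\neq j}S(k_j-k_n)S(k_j+k_n),\label{BAE}\\
S(k)&=\frac{ik+\xi k^2/2+2/l}{ik-\xi k^2/2-2/l},\nonumber
\end{align}
and the energy is $E=\sum_jk_j^2$. At resonance they have a ``quasi-particle condensate'' solution, in which all $k_j$ equal the root of $k+(N-1)\arctan\xi k=\pi$.

The scattering matrix factorizes as
\begin{equation}
S(k)=\frac{k+ic}{k-ic}\;\frac{1-i\beta k}{1+i\beta k},\qquad
c=-\frac{2}{\eta l},\quad \beta=\frac{\xi}{2\eta},
\end{equation}
where $\eta=(1+\sqrt{1+4\xi/l})/2=1+O(N^{-2})$. If the second factor is replaced by $e^{-2i\beta k}$, Eq.~(\ref{BAE}) becomes the BAE \cite{Gaudin} of the boson Hamiltonian
\begin{equation}
H_B=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j)
\end{equation}
in a box of length $\tL=1+2(N-1)\beta$. Let $E_B$ be its ground-state energy, and let
\begin{equation}
\varepsilon(G)=\min\int_0^1\big(|\phi'|^2+G|\phi|^4\big)\,dx
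\label{GP}
\end{equation}
be the minimum over normalized $\phi$ with $\phi(0)=\phi(1)=0$.

The following statement is proved in the Supplemental Material below. {\it Fix any $g_0$ and $\lambda_0$, and let $|g|\le g_0$ and $0\le\lambda\le\lambda_0$. For all large $N$, the condensate extends to a solution of the BAEs that is continuous in $(g,\lambda)$. Its energy is real and satisfies, uniformly,}
\begin{align}
E&=E_B+O(N^{-1/5})=\mathcal E+O(1),\label{main}\\
\mathcal E&=\frac{N\varepsilon(G)}{(1+\lambda)^2},\qquad G=-2g(1+\lambda).\nonumber
\end{align}
{\it For $g<0$ it is the real solution with consecutive quantum numbers. For $g\ge0$, every other solution with all $|k_j|\le N^{1/20}$ has a larger $\re E$.} We call this branch the ground state.

As in Ref.~\cite{PCC}, we differentiate the large-$N$ energy at fixed $l$, $\xi$ and $L$, and call the gas stable when $\chi^{-1}=\partial^2\mathcal E/\partial N^2>0$. By Eq.~(\ref{main}), the second difference quotient of the exact $E(N)$ equals $\chi^{-1}+o(1/N)$ for any step $\sqrt N\ll\Delta N\ll N$.

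{\it Stability condition.} The minimizer of Eq.~(\ref{GP}) can be taken positive, and solves $-\phi''+2G\phi^3=\mu\phi$. The positive solutions are $\phi\propto{\rm cn}(\KK(2x-1)|m)$ \cite{Carr}. Here $\KK$ and $\EE$ are the complete elliptic integrals with parameter $m<1$, and negative $m$ describes $G>0$. Denote the average of ${\rm cn}^2$ by
\begin{equation}
u=\frac{\EE-(1-m)\KK}{m\KK}\in(0,1),
\end{equation}
and put $P=\phi'(0)^2$. Then
\begin{gather}
G=-4\KK^2mu,\qquad \mu=4\KK^2(1-2m),\nonumber\\
P=4\KK^2(1-m)/u .\label{par}
\end{gather}
Since $0<u<1$, we have $P>0$, $P>G$ and $2P>\mu$. The relations $d\KK/dm=\KK u/[2(1-m)]$ and $d(mu\KK)/dm=\KK/2$ give
\begin{equation}
\frac{dG}{dm}=-2\KK^2\,\frac{P-G}{P},\qquad
\mu'\equiv\frac{d\mu}{dG}=\frac{4P-2\mu}{P-G}.
\label{mup}
\end{equation}
Thus $m$ is a decreasing function of $G$, the minimizer is unique up to a phase, and $\mu'>0$.

The Hellmann-Feynman theorem gives $d(G\varepsilon)/dG=\mu$. Integrating the first integral $\phi'^2+\mu\phi^2-G\phi^4=P$ gives $3\varepsilon=\mu+P$. With $s=\lambda/(1+\lambda)$ one has $N\partial_NG=(1+s)G$, so the chemical potential is $\partial\mathcal E/\partial N=(\mu-sP)/(1+\lambda)^2$. A second derivative yields
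\begin{align}
N(1+\lambda)^2\chi^{-1}&=(1+s)^2G\mu'-2s(2+s)\mu+4s^2P\nonumber\\
&=P\mu'\,(s-s_+)(s-s_-).\label{chi}
\end{align}
Using Eq.~(\ref{mup}) and the identity $\mu^2-4GP=16\KK^4$, we find
\begin{equation}
s_\pm=\frac{1-2m(1-u)\pm\sqrt{1+mu^2/(1-m)}}{2(1-m)/u-1+2m},
\label{spm}
\end{equation}
with $s_+s_-=G/P$. The gas is therefore stable if and only if $s>s_+$ or $s<s_-$. The boundaries in the $(g,\lambda)$ plane are the curves
\begin{equation}
g_\pm(m)=2\KK^2mu\,(1-s_\pm),\quad
\lambda_\pm(m)=\frac{s_\pm}{1-s_\pm},
\label{bdry}
\end{equation}
restricted to $0\le s_\pm<1$.

{\it Near resonance.} For small $m$, $u=\frac12-\frac m{16}-\frac{m^2}{32}+\cdots$. Eliminating $m$ from Eq.~(\ref{bdry}) gives
\begin{align}
\lambda_+&=2+\frac{9g}{2\pi^2}+\frac{459g^2}{8\pi^4}+O(g^3),\\
\lambda_-&=-\frac{3g}{2\pi^2}+O(g^2).
\end{align}
The constant and linear terms are the large-$N$ criteria of Ref.~\cite{PCC}. Note that the expansion parameter of the energy is $g(1+\lambda)$ rather than $g$. First-order theory thus fails at large range, however close the gas is to resonance.

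{\it Positive side.} For $g>0$ we have $0<m<1$ and $s_-<0<s_+$. At fixed $g$, the relation $1+\lambda=2\KK^2mu/g$ makes $m$ an increasing function of $\lambda$, and the condition $s>s_+$ becomes
\begin{equation}
g<g_+(m).
\end{equation}
The function $g_+$ vanishes at $m=0$ and is positive for small $m>0$. As $m\to1$ we have $u\sim1/\KK$ and $s_+\sim u/\sqrt{1-m}\to\infty$, so $g_+$ turns negative. Two conclusions follow. First, some range stabilizes the gas if and only if
\begin{equation}
\frac{NL}{l}<g_*=\max_{0<m<1}g_+(m).
\label{gstar}
\end{equation}
Second, for every $g>0$ the stable values of $\lambda$ form a bounded set.

Table~\ref{tab} lists values of Eq.~(\ref{bdry}). The tip of the lobe lies at $g_*\simeq0.597$ and $\lambda\simeq3.5$, so stabilization requires $l\gtrsim1.67NL$. The upper branch runs to $\lambda=\infty$ at $m\simeq0.902$, where $g(1+\lambda)\simeq4.4$. Close to resonance, the stable interval is therefore
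\begin{equation}
2L/N\lesssim\xi\lesssim4.4\,l/N^2 .
\end{equation}

\begin{table}[b]
\caption{Stability boundary for $l>0$, obtained by inserting values of $\KK$ and $\EE$ in Eq.~(\ref{bdry}) and rounding.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
$m$&$g_+$&$\lambda_+$&$m$&$g_+$&$\lambda_+$\\ \hline
0.1&0.084&2.04&0.725&0.597&3.57\\
0.3&0.265&2.18&0.75&0.593&3.89\\
0.5&0.454&2.46&0.8&0.547&5.00\\
0.6&0.539&2.75&0.85&0.406&8.24\\
0.7&0.594&3.32&0.9&0.026&170
\end{tabular}
\end{ruledtabular}
\end{table}

The return of the instability has a simple origin. Each added atom lengthens the effective box by $\xi$, which makes the zero-point energy convex in $N$ for $\lambda>2$. In a sufficiently long box, however, the bosons form a bright soliton that no longer feels the walls. Then $\varepsilon\simeq-G^2/12$ and $\mathcal E\simeq-N^3/(3l^2)$, which is the concave cluster energy found in Ref.~\cite{PCC}.

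{\it Negative side.} For $g<0$ we have $m<0$, and we claim that $0<s_-<s_+<1$. The two roots have a positive sum and a product in $(0,1)$, so it suffices to show that Eq.~(\ref{chi}) is positive at $s=1$. There it is a positive multiple of
\begin{equation}
3w-1-mw^2(3+w)+2m^2w^3,\qquad w=1-u,
\label{poly}
\end{equation}
which increases with $w$. Put $\nu=\sqrt{1-m}>1$. The identity ${\rm dn}(x)\,{\rm dn}(x+\KK)=\nu$ shows that the average of ${\rm dn}^2$, namely $1-mw$, is at least $\nu$. Hence $w\ge1/(1+\nu)$. At this lower bound, Eq.~(\ref{poly}) equals $w[2\nu-1+(\nu-1)w+2(\nu-1)^2]>0$, which proves the claim.

The gas is thus unstable when $g_-(m)<g<g_+(m)$. As $m\to-\infty$, with $\Lambda=\ln(4\sqrt{|m|})$, the standard expansions of $\KK$ and $\EE$ give
\begin{align}
G&=4\Lambda(\Lambda-1)+O(\Lambda^2/|m|),\nonumber\\
s_\pm&=1-1/\Lambda+O(\sqrt\Lambda/|m|).
\end{align}
Both $g_\pm$ therefore run continuously from $0$ to $-\infty$, and every $g<0$ has an unstable window. For large $|g|$ this window is confined to
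\begin{equation}
\lambda=|g|/2+O\big(|g|^{5/2}e^{-|g|}\big),
\end{equation}
that is, to $\xi\simeq L^2/(2|l|)$. At this range the bulk boson density is $1/\xi$. An added atom then brings exactly the length that it occupies, and the bulk contribution to $\chi^{-1}$ vanishes.

{\it Discussion and Summary.} In summary, Eqs.~(\ref{spm}) and (\ref{bdry}) give the large-$N$ stability diagram in the whole $(g,\lambda)$ plane, and Eq.~(\ref{gstar}) is the sharp limit of the mechanism proposed in Ref.~\cite{PCC}. In terms of the mean spacing $d=L/N$, stabilization at $l>0$ requires $N\lesssim0.77\sqrt{l/d}$, and it reaches farthest from resonance at $\xi\simeq3.5d$.

These results have three limitations. They hold as $N\to\infty$ with $g$ and $\lambda$ bounded, and we give no explicit error for small samples. They control the compressibility over increments $\Delta N\gg\sqrt N$, not over the addition of a single atom. Finally, like those of Ref.~\cite{PCC}, they concern the asymptotic BAEs. A microscopic two-channel model with finite range is not integrable \cite{Kristensen}, and its three-body corrections are not included here.

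\onecolumngrid
\bigskip
\begin{center}{\bf Supplemental Material: proof of Eq.~(\ref{main})}\end{center}

Throughout, $N$ is large and the constants $C$ depend only on $g_0$ and $\lambda_0$. Thus $|c|,\beta\le C/N$ and $1\le\tL\le C$. Part A shows that $H_B$ has a gap, and Part B treats $g<0$. For $g\ge0$, Parts C--F confine the roots and place every Bethe energy close to the spectrum of $H_B$. Part G then counts the solutions.

\medskip
{\it A. Boson spectrum.} We show that the two lowest levels of $H_B$ satisfy
\begin{equation}
E_B=\mathcal E+O(1),\qquad E_B'-E_B\ge\gamma,
\label{gap}
\end{equation}
with $\gamma>0$ independent of $N$, $g$ and $\lambda$. We follow the method of Ref.~\cite{LNSS}. Its Hilbert-Schmidt hypothesis excludes contact interactions, so we give the estimates. After rescaling to the unit box, the Hamiltonian is $H=-\sum_j\partial_j^2+\frac{2G}{N-1}\sum_{i<j}\delta(x_i-x_j)$. The rescaling shifts $G$ and $1+\lambda$ by $O(1/N)$, which changes $\mathcal E$ by $O(1)$.

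First, the operators $L_\pm=-\partial_x^2+(4\pm2)G\phi^2-\mu$ are strictly positive on the orthogonal complement of $\phi$. For $L_-$ this holds because $\phi>0$ is its zero-energy ground state, and for $G\ge0$ we have $L_+\ge L_-$. For $G<0$, minimality gives $L_+\ge0$ on the complement. Put $f=\sqrt{|G|}\,\phi$. Then $L_+\partial_mf=(d\mu/dm)f$, and both $d\mu/dm$ and $\langle f,\partial_mf\rangle$ are nonzero by Eq.~(\ref{mup}). Also $f'$ solves $L_+f'=0$ and vanishes only at $x=1/2$. A Dirichlet zero mode that is odd about $x=1/2$ would be a multiple of $f'$, which is impossible. An even one would be orthogonal to $f$ and have a node in $(1/2,1)$, contradicting Sturm's separation theorem. So $L_+$ is invertible, and $L_+^{-1}f\propto\partial_mf$ is not orthogonal to $\phi$. This excludes a zero mode on the complement. By continuity the positivity is uniform for bounded $G$.

Let $\psi_+$ be the field of the modes orthogonal to $\phi$, with number operator $\mathcal N$ and kinetic energy $\mathbb T\ge\mathcal N$. The unitary map of Ref.~\cite{LNSS} replaces the condensate operators by $\sqrt{N-\mathcal N}$. It turns $H-N\varepsilon$ into $\mathbb H+\mathcal R$, where
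\begin{equation}
\mathbb H=\mathbb T+\int\big[(4G\phi^2-\mu)\psi_+^\dagger\psi_++G\phi^2(\psi_+^2+\psi_+^{\dagger2})\big].
\end{equation}
The remainder $\mathcal R$ contains terms of order $\mathcal N^2/N$, a linear term with coefficient $O(\mathcal N/\sqrt N)$, and the pairing term with coefficient $O((\mathcal N+1)/N)$. It also contains cubic and quartic terms with coefficients $O(N^{-1/2})$ and $O(N^{-1})$. In the unit box $\int\psi_+^{\dagger2}\psi_+^2\le\mathcal N\mathbb T$. Together with the Cauchy-Schwarz inequality, this gives
\begin{equation}
\pm\mathcal R\le C\sqrt\tau\,(\mathbb T+1)\quad\text{on states with }\mathcal N\le\tau N,\qquad 1/N\le\tau\le1 .
\label{rem}
\end{equation}

We use two published results. The first \cite{NNS} concerns a quadratic Hamiltonian with one-body part $h>0$ and pairing operator $k$. If $\|h^{-1/2}kh^{-1/2}\|<1$, and both $h^{-1/2}kh^{-1/2}$ and $kh^{-1/2}$ are Hilbert-Schmidt, it is unitarily equivalent to free bosons plus a constant that is at least $-\frac12\|kh^{-1/2}\|_{\rm HS}^2$. Here $h\pm k=L_\pm$, $k$ is bounded, and $h^{-1}$ is trace class, so the hypotheses hold. The squared frequencies are the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$, so $\mathbb H$ has a uniform gap $\gamma_0$. Subtracting a small multiple of the kinetic energy from $h$ also gives $\mathbb T\le C(\mathbb H+C)$.

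The second result (Ref.~\cite{LNR}, Sec.~3) applies to trapped bosons with a mean-field interaction that is form-small relative to the kinetic energy. The energy per particle tends to $\varepsilon$, and the density matrices of states with energy $N\varepsilon+o(N)$ converge, along subsequences, to mixtures of minimizers of Eq.~(\ref{GP}). Since $\phi$ is unique, $H-N\varepsilon\ge c_\tau N$ on states with $\mathcal N\ge\tau N/2$, for some $c_\tau>0$. Passing to a subsequence along which $G$ converges shows that this is uniform in $G$.

Now split a state with a smooth partition of unity in $\mathcal N/(\tau N)$. The operator $H$ changes $\mathcal N$ by at most two, with off-diagonal terms bounded by $C(\mathbb T+1)$. For states of energy $O(N)$, the localization error is therefore at most $C\langle\mathbb T+1\rangle/(\tau N)^2=O(1/N)$. Apply the min-max principle with Eq.~(\ref{rem}), using the truncated ground state of $\mathbb H$ for the upper bound. Up to errors $O(\sqrt\tau)+o(1)$, the lowest level of $H$ is $N\varepsilon+\inf\mathbb H$ and the next is at least $\gamma_0$ higher. A small fixed $\tau$ gives Eq.~(\ref{gap}).

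\medskip
{\it B. Real roots.} For $c>0$, the logarithmic BAEs with consecutive quantum numbers are
\begin{equation}
k_j+\sum_{n\ne j}\big[\Theta(k_j-k_n)+\Theta(k_j+k_n)\big]=\pi j,\qquad
\Theta(k)=\arctan(k/c)+\arctan\beta k .
\end{equation}
They are the stationarity conditions of a Yang-Yang action \cite{Yang} whose Hessian is at least $1$. They thus have a unique solution, and $0<k_1<\dots<k_N$ because $\Theta$ is odd and increasing.

Put $\kappa=\sqrt{\ln N}/N$ and let $J$ maximize $k_j-\kappa j$. Then $k_N\le k_J+N\kappa$, and $k_J-k_n\ge\kappa(J-n)$ for $n<J$. In the $J$th equation every bracket is nonnegative, and those with $n<J$ exceed $\pi-2c/[\kappa(J-n)]$. Hence $k_N\le C\sqrt{\ln N}$.

Replacing $\arctan\beta k$ by $\beta k$ therefore changes each equation by $N^{-2+o(1)}$, and produces the equations of the boson ground state \cite{Gaudin}. By the Hessian bound, the two solutions differ by $N^{-3/2+o(1)}$ in Euclidean norm. So $|E-E_B|\le N^{-1+o(1)}$.

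\medskip
{\it C. Polynomial form of the BAEs.} Put $z_j=ik_j$ and define the polynomials
\begin{equation}
q(v)=\prod_j(v^2-z_j^2),\qquad p(v)=\frac{q(v+c)-q(v)}{c\,(2v+c)},
\end{equation}
with the limit understood at $c=0$. We write $\zeta$ for the $2N$ roots of $q$. We consider only those $q$ whose roots lie in the square $|\re v|,|\im v|\le R$, where $\tL R=\pi/2+2\pi\lceil(1+\lambda_0)N^{1/20}\rceil$. Define the odd function
\begin{equation}
\theta(v)=v+\sum_\zeta{\rm artanh}\,\beta(v-\zeta)-{\rm artanh}\,2\beta v\equiv\tL v+\omega(v).
\end{equation}
For $|v|\le4R$ we have $|\omega|\le CR^3/N^2$ and $|\omega'|\le CR^2/N^2$. Consider the $N$ equations
\begin{equation}
\oint v^{2n}e^{\theta(v)}\frac{p(v)}{q(v)}\,dv=0,\qquad n=0,\dots,N-1,
\label{PB}
\end{equation}
with the contour enclosing all roots. They are holomorphic in the coefficients of $q$, and they state that $[e^{\theta(v)}p(v)-e^{-\theta(v)}p(-v)]/[vq(v)]$ has no poles. For distinct nonzero roots they are Eq.~(\ref{BAE}) with denominators cleared. They also define a solution when roots coincide, as in the condensate. Division by $q$ shows that $v^{2n}$ in Eq.~(\ref{PB}) may be replaced by any even analytic function. They further imply Baxter's relation
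\begin{equation}
T(v)q(v)=A(v)q(v+c)+A(-v)q(v-c),\qquad A(v)=\Big(1-\frac c{2v}\Big)e^{\theta(v)},
\label{TQ}
\end{equation}
with $T$ analytic for $|v|\le4R$. In Parts D--F, $q$ is any solution of Eq.~(\ref{PB}) in the square, and $c\le0$.

\medskip
{\it D. Confinement of the roots.} We prove two statements:
\begin{equation}
\text{(i)}\ \ |\re\zeta|\le Y\equiv C\sqrt{\ln N};\qquad
\text{(ii)}\ \ \text{if }|E-E_B|\le\gamma,\text{ then }|\im\zeta|\ne R .
\end{equation}
For $c=0$ each root obeys $\sinh\theta(\zeta)=0$, and both follow at once. So let $c<0$.

For (i), order the roots by decreasing real parts $r_j$, and let $J$ maximize $r_j+\kappa j$. Then $r_1\le r_J+2N\kappa$, and $r_J-r_n\ge\kappa(n-J)$ for $n>J$. We may assume $r_J>1$. For $j\le J$, Eq.~(\ref{TQ}) gives $A(\zeta_j)q(\zeta_j+c)=-A(-\zeta_j)q(\zeta_j-c)$. If either side vanished, both $\zeta_j\pm c$ would be among the first $J$ roots, since $\kappa>|c|$. Iteration would then produce infinitely many roots. So we may multiply the moduli of these $J$ relations. The factors involving two of the first $J$ roots cancel, leaving
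\begin{equation}
2J(r_J-1)\le2\sum_{j\le J}\re\theta(\zeta_j)\le CJ\Big[|c|+\sum_{n>J}\frac{|c|}{\kappa(n-J)}\Big]\le CJ\sqrt{\ln N}.
\end{equation}
This proves (i), because $q$ is even.

For (ii), note that $\sum_\zeta|\zeta|^2=2\re E+2\sum_jr_j^2\le CNY^2$. At distance at least $1$ from all roots we have $|v|/|v-\zeta|\le1+|\zeta|$, and hence $|q(v\pm c)/q(v)-1|\le CY/|v|$. Let $\mathcal C$ be the boundary of the rectangle $|\re v|\le\Gamma\equiv Y+3$, $|\im v|\le2R$. Equation~(\ref{TQ}) gives $|v\,[T(v)-2\cosh\tL v]|\le N^{o(1)}$ on $\mathcal C$, and so also inside it. On the segment $v=x+iR$, $|x|\le Y+2$, the difference $T-2i\sinh\tL x$ and its derivative are therefore $o(1)$. In particular, $d\im T/dx\ge1$ and $|T|\le N^{o(1)}$ there.

Suppose that $v_0$ is a root on this segment. Choose $\sigma=\pm1$ with $\sigma\im T(v_0)\ge0$, and put $v_n=v_0+\sigma n|c|$. Then $\sigma\im T(v_n)\ge n|c|$. Also $q(v_1)\neq0$, since otherwise Eq.~(\ref{TQ}) would produce roots that violate (i). The ratios $\rho_n=A(-\sigma v_n)q(v_{n+1})/q(v_n)$ obey
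\begin{equation}
\rho_1=T(v_1),\qquad \rho_{n+1}=T(v_{n+1})-\frac{\Delta_n}{\rho_n},\qquad
\Delta_n=A(-\sigma v_n)A(\sigma v_{n+1})=e^{\tL|c|}\big[1+O(|c|/N)\big].
\end{equation}
Define $t_1=e^{\tL|c|/2}$ and $t_nt_{n+1}=\Delta_n$. Then $t_n=t_1[1+O(n|c|/N)]$, so $\sigma\im[T(v_n)/t_n]\ge n|c|/2$. For $\tilde\rho_n=\rho_n/t_n$ the recursion reads $\tilde\rho_{n+1}=T(v_{n+1})/t_{n+1}-1/\tilde\rho_n$. By induction, $\sigma\im\tilde\rho_n\ge n|c|/2$, and no ratio vanishes. When $\sigma\re v_n$ first reaches $Y+1$, we have $n|c|\ge1$ and thus $|\tilde\rho_n|\ge1/2$. But at that point the definition of $\rho_n$ gives $|\rho_n|\le Ce^{-Y}\to0$. This contradiction proves (ii).

\medskip
{\it E. The boson wave function at the wall.} Let $D$ be the simplex $0<x_1<\dots<x_N<\tL$. Its faces are $F_0=\{x_1=0\}$, $F_j=\{x_j=x_{j+1}\}$ and $F_N=\{x_N=\tL\}$, each measured in the remaining $N-1$ coordinates. Write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the $L^2$ norms on $D$ and $F_N$. We insert the fermion roots into Gaudin's half-line wave function \cite{Gaudin},
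\begin{equation}
\Psi=\sum\prod_j\frac{e^{z_jx_j}}{2z_j}\prod_{i<j}\frac{(z_j+c)^2-z_i^2}{z_j^2-z_i^2},
\end{equation}
where the sum is over all permutations and sign changes of the $z_j$. The aim of this part is the bound
\begin{equation}
\|\Psi\|_\partial\le CR^4N^{-3/2}\|\Psi\| .
\label{wall}
\end{equation}

Antisymmetrization removes the apparent poles of $\Psi$. It is thus entire in the coefficients of $q$, and identities derived for distinct roots extend to all $q$. It is nonzero, since $\partial_1\cdots\partial_N\Psi(0)$ is a polynomial of degree zero in the $z_j$, equal to $N!$. Moreover $-\nabla^2\Psi=E\Psi$ and $q(\partial_j)\Psi=0$, so functions of $\partial_j$ that are analytic near the roots act on $\Psi$. Three boundary conditions hold:
\begin{itemize}
\item[(a)] $f(\partial)\Psi=0$ on $F_0$, if $f$ is even in $\partial_1$.
\item[(b)] $f(\partial)(\partial_{j+1}-\partial_j-c)\Psi=0$ on $F_j$, if $f$ is symmetric in $\partial_j$ and $\partial_{j+1}$.
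\item[(c)] $f(\partial_N)e^{\omega(\partial_N)}\Psi=0$ on $F_N$, if $f$ is even.
\end{itemize}
In (a) and (b) the terms of $\Psi$ cancel in pairs. For (c), group the terms by the exponent of $x_N$. This gives $\Psi=\oint\frac{dv}{2\pi i}\,e^{vx_N}\frac{p(v)}{q(v)}\Psi_v$, where $\Psi_v$ is the $(N-1)$-particle function built from the polynomial $t\mapsto[q(t)-q(v)]/(t^2-v^2)$. Since $\Psi_v$ is even in $v$, Eq.~(\ref{PB}) gives (c).

Let $U(v)$ be the restriction of $(v-\partial_N)^{-1}\Psi$ to $F_N$, and let $M=\max_{\mathcal C}\|U\|_\partial$. As $U$ is analytic outside $\mathcal C$ and vanishes at infinity, $M$ also bounds it there. We show that $M\le3\sqrt N\|\Psi\|$ in three steps.

{\it Step 1.} We use a construction modeled on the Dunkl operators of the delta gas \cite{Emsiz,Vlaar}. List the particles and their mirror images as $(y_1,\dots,y_{2N})=(x_N,\dots,x_1,-x_1,\dots,-x_N)$, with derivatives $(D_1,\dots,D_{2N})=(\partial_N,\dots,\partial_1,-\partial_1,\dots,-\partial_N)$. For $\re v\le-\Gamma$ put
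\begin{equation}
\Phi_n=\frac1{v-D_n}\prod_{i<n}\Big(1+\frac c{v-D_i}\Big)\Psi,\qquad\text{so that}\qquad
D_n\Phi_n=v\Phi_n-\Psi-c\sum_{i<n}\Phi_i .
\label{ode}
\end{equation}
For $n\ne N$, condition (b) gives $\Phi_{n+1}=\Phi_n$ on the face $y_n=y_{n+1}$. Condition (a) gives $\Phi_{N+1}=-\Phi_N$ on $F_0$. The boundary terms therefore telescope:
\begin{equation}
\sum_n\int_DD_n\big(e^{Yy_n}|\Phi_n|^2\big)=e^{Y\tL}\|\Phi_1\|_\partial^2-e^{-Y\tL}\|\Phi_{2N}\|_\partial^2 .
\end{equation}
Put $h_n=e^{Yy_n/2}|\Phi_n|$. By Eq.~(\ref{ode}) and the ordering $y_i\ge y_n$ for $i<n$, the left side is at most
\begin{equation}
\big(Y+2\re v+2N|c|\big)\sum_n\|h_n\|^2+2e^{Y\tL/2}\|\Psi\|\sum_n\|h_n\|\le Ne^{Y\tL}\|\Psi\|^2,
\end{equation}
because the first bracket is below $-2$. On $F_N$ we have $\Phi_1=U(v)$ and $\Phi_{2N}=-[q(v+c)/q(v)]\,U(-v-c)$. The ratio is bounded by $e^{2N|c|}$, and $\re(-v-c)\ge\Gamma$. Hence $\|U(v)\|_\partial\le Ce^{-Y}M+\sqrt N\|\Psi\|$ for $\re v\le-\Gamma$.

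{\it Step 2.} Condition (c) with $f(t)=2v/(v^2-t^2)$ gives $U(v)-U(-v)=V(v)-V(-v)$ for $v\in\mathcal C$, where
\begin{equation}
V(v)=\frac{1-e^{\omega(\partial_N)}}{v-\partial_N}\Psi\Big|_{F_N}
=\big(1-e^{\omega(v)}\big)U(v)+\oint_{\mathcal C}\frac{dt}{2\pi i}\,\frac{e^{\omega(v)}-e^{\omega(t)}}{v-t}\,U(t).
\end{equation}
So $\|U(v)-U(-v)\|_\partial\le CR^3N^{-2}M$ on $\mathcal C$, and hence outside it. With Step 1, this yields $\|U(v)\|_\partial\le M_1\equiv o(1)M+\sqrt N\|\Psi\|$ whenever $|\re v|\ge\Gamma$.

{\it Step 3.} It remains to bound $U$ on the horizontal sides of $\mathcal C$. The function $qU$ is a polynomial in $v$ of degree below $2N$. Multiply $U$ by the Blaschke product $\prod_\zeta(v-\zeta)/(v+2\Gamma+\bar\zeta)$ and apply the maximum principle in $\re v\ge-\Gamma$. This gives $\ln(\|U\|_\partial/M_1)\le2N\ln(1+4\Gamma)$ in the two half-strips $|\re v|\le\Gamma$, $|\im v|\ge R+1$. This subharmonic function is nonpositive on their vertical sides. At $v=x+iy$ it is therefore at most
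\begin{equation}
3N\ln(1+4\Gamma)\,\cos\Big(\frac{\pi x}{4\Gamma}\Big)\,e^{-\pi(|y|-R-1)/(4\Gamma)},
\end{equation}
which is $o(1)$ at $|y|=2R$. Thus $M\le2M_1$, and so $M\le3\sqrt N\|\Psi\|$.

Finally, (c) with $f=1$ gives $\Psi=\oint_{\mathcal C}\frac{dv}{2\pi i}(1-e^{\omega(v)})U(v)$ on $F_N$. The contour has length $O(R)$, and Eq.~(\ref{wall}) follows.

\medskip
{\it F. Distance to the boson spectrum.} On $D$, the quadratic form of $H_B$ is $\int|\nabla f|^2+c\sum_{j=1}^{N-1}\int_{F_j}|f|^2$, with $f=0$ on $F_0$ and $F_N$. For any weight $b(x_N)\ge0$ and any $f$ vanishing on $F_0$,
\begin{equation}
|c|\sum_{j=1}^{N-1}\int_{F_j}b|f|^2=|c|\sum_{j=1}^{N-1}(N-j)\int b\,\partial_j|f|^2
\le\frac12\int b|\nabla f|^2+2c^2N^3\int b|f|^2 .
\label{trace}
\end{equation}
Thus $H_B+Z\ge1$ for $Z=2c^2N^3+1\le CN$. Define
\begin{equation}
\Xi=\Psi-(E+Z)(H_B+Z)^{-1}\Psi=\frac{H_B-E}{H_B+Z}\,\Psi .
\end{equation}
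This function vanishes on $F_0$ and equals $\Psi$ on $F_N$. By (b), the form of $H_B+Z$ vanishes between $\Xi$ and any function that is zero on $F_0$ and $F_N$. We take that function to be $b\,\Xi$, with $b=\tL-x_N$. Equation~(\ref{trace}) then gives
\begin{equation}
\int b|\nabla\Xi|^2+\int_{F_{N-1}}|\Xi|^2\le\|\Psi\|_\partial^2 .
\end{equation}
Integration by parts gives $\|\Xi\|^2=\int_{F_{N-1}}b|\Xi|^2+\int b\,\partial_N|\Xi|^2$. With the Cauchy-Schwarz inequality, it follows that $\|\Xi\|^2\le4\tL\|\Psi\|_\partial^2$. By Eq.~(\ref{wall}) and the spectral theorem, some eigenvalue $E_n$ of $H_B$ satisfies $|E_n-E|\le CR^4N^{-3/2}(E_n+Z)$. Since $|E|\le2NR^2$, we conclude that
\begin{equation}
{\rm dist}(E,{\rm spec}\,H_B)\le CR^6N^{-1/2}=O(N^{-1/5}).
\label{dist}
\end{equation}

\medskip
{\it G. Counting the solutions.} For $0\le g\le g_0$ and $0\le\lambda\le\lambda_0$, let $\Omega$ be the set of $q$ with all roots in the open square and with $|E-E_B|<\gamma/2$. It is a bounded open subset of the coefficient space $\mathbb C^N$, defined by inequalities that are continuous in $(g,\lambda)$. By Part D and Eqs.~(\ref{gap}) and (\ref{dist}), no solution of Eq.~(\ref{PB}) lies on its boundary. By homotopy invariance of the degree, the number of solutions in $\Omega$, counted with their positive multiplicities, is independent of $(g,\lambda)$.

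At $g=\lambda=0$, Eq.~(\ref{PB}) reads $\sum_jz_j^{2n}\sinh(z_j)/z_j=0$. A Vandermonde argument shows that each $k_j$ is a nonzero multiple of $\pi$, and the energy window leaves only $q=(v^2+\pi^2)^N$. Near this point, use the first $N$ power sums of $z_j^2+\pi^2$ as coordinates. The higher power sums have no linear terms in these coordinates. The Jacobian is therefore triangular with a nonzero diagonal, and the multiplicity is one.

Hence $\Omega$ always contains exactly one solution, which is nondegenerate and so depends analytically on $(g,\lambda)$. It equals its complex conjugate by uniqueness, so $E$ is real. Equation~(\ref{dist}) gives $E=E_B+O(N^{-1/5})$, and it places every other solution in the square at $\re E\ge E_B+\gamma-o(1)$.

At $g=0$ the condensate has $E=E_B+O(1/N)$, so it is this solution. As $g\to0^-$, every limit point of the solution of Part B solves Eq.~(\ref{PB}) in $\Omega$, and is therefore the condensate too. Together with Eq.~(\ref{gap}), this proves Eq.~(\ref{main}) and the statements that accompany it.

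\end{document}
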